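\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\defproblem}[3]{%
  \par\vspace{2mm}\noindent\fbox{\begin{minipage}{0.963\columnwidth}
  \textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3
  \end{minipage}}\par\vspace{2mm}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\DeclareMathOperator{\capa}{cap}

\title{Cut\&Count Modulo a Prime: Faster Parameterized Algorithms for $k$-Edge-Connected and $k$-Arc-Strong Steiner Subgraphs}
\author{Claude}
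\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic task in network design is to find a cheapest subgraph in which given terminals stay connected after any $k-1$ edge failures. Jabal Ameli, Koana, Nederlof and Wang gave algorithms for strong connectivity and for $2$-edge-connectivity that are single-exponential in the treewidth $\tw$. They asked how fast higher connectivity can be handled. The known single-exponential methods track one branching per unit of connectivity, so their base is exponential in $k$.

We show that a quasi-polynomial base suffices. For every $k$ and arbitrary costs, a cheapest $k$-edge-connected Steiner subgraph of a graph, and a cheapest $k$-arc-strong Steiner subgraph of a digraph, can be found deterministically in time $2^{O(\tw\log^2 k)}(n+m)$. For the undirected problem the previous exponent was $O(k^3\,\tw\log(k\,\tw))$. The algorithm is a form of Cut\&Count in which a variable with $p$ states does the work of $p-1$ spanning trees. Its correctness rests on a new decomposition theorem for unions of spanning trees.

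We also show that the base must be at least linear in $k$ under the Primal Pathwidth SETH. The largest induced matching in the compatibility matrix of $k$-connectivity obeys the same two bounds unconditionally.
\end{abstract}

\section{Introduction}\label{sec:intro}

Connectivity is a global property, and for a long time dynamic programming over a tree decomposition seemed to require a table entry for every partition of a bag. The Cut\&Count technique~\cite{CutCount} and the rank-based approach~\cite{BCKN} showed that a constant number of states per vertex is enough. They solve \textsc{Steiner Tree} and many similar problems in $O^*(2^{O(\tw)})$ time.\footnote{The notation $O^*$ suppresses polynomial factors. Graphs may have parallel edges but no loops, and $n$ and $m$ are the numbers of vertices and edges of the input. The treewidth of a digraph is that of its underlying graph. In bounds, $\tw$ and $\log k$ are taken to be at least $1$. Adding or comparing two costs counts as one step.}

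Networks are usually required to survive failures, which leads to the following problem.

\defproblem{Steiner $k$-Edge-Connected Subgraph (Steiner $k$-ECS)}{A graph $G=(V,E)$, costs $w\colon E\to\mathbb{Q}_{\ge0}$, terminals $T\subseteq V$, and an integer $k\ge1$.}{Find a cheapest $X\subseteq E$ such that any two terminals are joined by $k$ edge-disjoint paths in $(V,X)$.}

A digraph is \emph{$k$-arc-strong} if at least $k$ arcs leave every nonempty proper subset of its vertices. The directed problem that we study is the following. For $k=1$ it is \textsc{Strongly Connected Steiner Subgraph} (SCSS).

\defproblem{$k$-Arc-Strong Steiner Subgraph ($k$-SCSS)}{A digraph $G=(V,E)$, costs $w\colon E\to\mathbb{Q}_{\ge0}$, terminals $T\subseteq V$, and an integer $k\ge1$.}{Find a cheapest $k$-arc-strong subdigraph $(U,X)$ of $G$ with $T\subseteq U$.}

With $T=V$, the first problem is \textsc{$k$-Edge-Connected Spanning Subgraph} ($k$-ECSS). Jabal Ameli, Koana, Nederlof and Wang~\cite{JKNW} recently solved SCSS and $2$-ECSS with unit costs in randomized $O^*(17^{\tw})$ time, by applying Cut\&Count to an in-branching and an out-branching at once. The first question they leave open is how fast $k$-ECSS can be solved in terms of treewidth.

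They suggest using more branchings. By a theorem of Edmonds~\cite{Edmonds}, a digraph is $k$-arc-strong exactly if it has $k$ disjoint in-branchings and $k$ disjoint out-branchings with a common root. In this way Agrawal, Misra, Panolan and Saurabh~\cite{AMPS} solved the spanning versions of both problems in $2^{O(kn)}$ time. Every branching needs its own states at every vertex, so the base that one can hope for along this route is $2^{O(k)}$.

\subparagraph{Problems Related to Steiner $k$-ECS.}
In \textsc{Rooted Survivable Network Design} we are given an undirected graph with costs, a root $r$, and a demand $d_v\in\{0,\dots,k\}$ for each other vertex $v$. We seek a cheapest subgraph with $d_v$ edge-disjoint paths from each $v$ to $r$. Steiner $k$-ECS is the case in which all demands are $0$ or $k$. Chalermsook et al.~\cite{Mimic} solved the general problem in time $2^{O(k^4\tw\log(k\,\tw))}n$ using mimicking networks, and the smaller networks of Liu~\cite{Liu} replace $k^4$ by $k^3$. As far as we know, this is also the best bound for Steiner $k$-ECS with general $k$, and no algorithm single-exponential in $\tw$ was known for any fixed $k\ge3$.

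\subsection{Our results.}

\subparagraph{Treewidth Parameterization.}
Our main result is that the base need not be exponential in $k$.

\begin{theorem}\label{thm:main}
Steiner $k$-ECS and $k$-SCSS can be solved deterministically in time
\[2^{O(\tw\log^2k)}\cdot(n+m).\]
\end{theorem}

Here $k$ is part of the input and the hidden constant is absolute. For fixed $k$ the algorithm takes linear time and is single-exponential in the treewidth. Since $\tw<n$, the theorem also improves the dependence on $k$ in the bound of~\cite{AMPS}. We make no attempt to optimize constants, and we do not improve the base $17$ of~\cite{JKNW}. The proof extends to several demand values.

\begin{corollary}\label{cor:sndp}
\textsc{Rooted Survivable Network Design} with $h\le k$ distinct positive demands can be solved deterministically in time $2^{O(h\,\tw\log^2k)}(n+m)$.
\end{corollary}

The idea behind Theorem~\ref{thm:main} is as follows. Cut\&Count sums over all $x\in\F_2^V$, and a disconnected solution cancels because one of its components can be flipped. Suppose we sum over $x\in\F_p^V$ instead, and let each edge $uv$ contribute a factor $x_u-x_v$. If we shift all values in a set $S$ by $t$, the summand becomes a polynomial in $t$ whose degree is at most the number of edges leaving $S$. Polynomials of degree less than $p-1$ sum to zero over $\F_p$. So $p$ states per vertex cancel every solution that has a cut with fewer than $p-1$ edges.

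The difficulty is that good solutions may cancel too. Call a set $A$ of $(p-1)(|V|-1)$ edges a \emph{frame} on $V$ if
\[
\prod_{uv\in A}(x_u-x_v)\ne0\qquad\text{in}\qquad R_V:=\F_p[x_v:v\in V]\,/\,(x_v^p:v\in V).
\]
A union of $p-1$ spanning trees need not be a frame, as $K_4$ shows for $p=3$. Our main structural result is that a frame can be split off from any union of twice as many trees, \emph{with no loss of connectivity}.

\begin{theorem}\label{thm:split}
Let $p$ be a prime and $K\ge2(p-1)$. Every disjoint union of $K$ spanning trees can be partitioned into a frame and $K-(p-1)$ spanning trees.
\end{theorem}

Because the remainder is again a union of trees, we can halve its edges and repeat. After $O(\log k)$ rounds, less than one unit of connectivity is unaccounted for. Thus $O(\log k)$ variables with $O(k)$ states each certify connectivity $k$ exactly.

The product above is the graph polynomial of Alon and Tarsi~\cite{AT}. Frames are the graphs whose graph permanent~\cite{CDY} is nonzero modulo $p$, and Panzer and Yeats~\cite{PY} related this invariant to edge cuts and to partitions into spanning trees. Alon, Linial and Meshulam~\cite{ALM} conjectured, for arbitrary vector spaces over $\F_p$, that a union of $p$ bases contains the analogue of a frame. For $2(p-1)$ bases this was proved by Yu~\cite{Yu} when $p=3$, and very recently for all $p$ in~\cite{ABC}, in the course of the solution of the Additive Basis Conjecture by Keevash and by Zhou (see~\cite{WPC}). So the existence of a frame in Theorem~\ref{thm:split} is known. What is new, and what the algorithm depends on, is the control over the remaining edges. Our proof is elementary and does not use those results.

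\subparagraph{Lower Bound.}
The Primal Pathwidth SETH of Lampis~\cite{Lampis} states that for no $\eps>0$ can $3$-SAT be solved in $O^*((2-\eps)^{\pw})$ time, given a path decomposition of the primal graph of width $\pw$.\footnote{This assumption is weaker than SETH. The recently announced subexponential algorithms for satisfiability do not refute it; see~\cite{pwETH}.}

\begin{theorem}\label{thm:lower}
Assume the Primal Pathwidth SETH. For no $k\ge4$ and $\eps>0$ can $k$-ECSS with costs in $\{0,1,2\}$ be solved in $O^*((\lfloor k/2\rfloor+1-\eps)^{\pw})$ time, given a path decomposition of width $\pw$.
\end{theorem}

Hence the exponent in Theorem~\ref{thm:main} is optimal up to a factor $O(\log k)$. We do not close this gap.

\subparagraph{Induced Matchings.}
In~\cite{JKNW}, the largest induced matching of the compatibility matrix is proposed as the quantity that governs the base. Let $\iota_k(n)$ be the largest number of pairs $(A_i,B_i)$ of graphs on a common set of $n$ vertices such that the edge-disjoint union of $A_i$ and $B_j$ is $k$-edge-connected if and only if $i=j$.

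\begin{theorem}\label{thm:matching}
We have $(k+1)^{n-1}/(kn)\le\iota_k(n)\le2^{O(n\log^2k)}$. The same bounds hold for digraphs and $k$-arc-strong unions.
\end{theorem}

\subparagraph{Organization.}
Section~\ref{sec:split} proves Theorem~\ref{thm:split}, and Section~\ref{sec:cert} turns it into an algebraic certificate for connectivity. Section~\ref{sec:tw} derives Theorem~\ref{thm:main}, Corollary~\ref{cor:sndp} and Theorem~\ref{thm:matching}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:future} lists open questions.

\section{Splitting a Union of Spanning Trees}\label{sec:split}

In this section we prove Theorem~\ref{thm:split}. From now on $p$ is a prime, $\F=\F_p$, and $c=p-1$.

\subsection{Preliminaries}

\paragraph*{Edge Polynomials.}
For an edge $e=uv$ let $z_e=x_u-x_v$, with an arbitrary choice of sign, and let $P_A=\prod_{e\in A}z_e$. The difference $x_u-x_v$ is a signed sum of the $z_e$ along any $uv$-path $Q$. Hence for every $f\in R_V$,
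\begin{equation}\label{eq:path}
f\cdot(x_u-x_v)\ne0\quad\Longrightarrow\quad f\cdot z_e\ne0\ \text{ for some }e\in Q.
\end{equation}

\begin{lemma}\label{lem:coef}
If $A$ is a frame on $V$ and $r\in V$, then $\prod_{v\ne r}x_v^c$ has a nonzero coefficient in $P_A$.
\end{lemma}
\begin{proof}
$P_A$ is a homogeneous polynomial of degree $c(|V|-1)$ in the $|V|-1$ differences $x_v-x_r$. Their $p$-th powers vanish in $R_V$. So $P_A=\gamma\prod_{v\ne r}(x_v-x_r)^c$ in $R_V$ for some $\gamma\in\F$, and $\gamma\ne0$. The coefficient in question is $\gamma$.
\end{proof}

\paragraph*{An Identity Modulo $p$.}
Let $(\xi_s)_{s\in S}$ be elements of a commutative $\F$-algebra, and let $e_j(\xi)$ be their $j$-th elementary symmetric polynomial. A \emph{$j$-matching} in $S$ is a set $M$ of $j$ disjoint ordered pairs of distinct elements of $S$. We write $\xi_M=\prod_{(a,b)\in M}(\xi_a-\xi_b)$.

\begin{lemma}\label{lem:two}
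Let $j\ge1$ and $|S|=c+j$, and color each element of $S$ red or blue. Let $f$ be an element of the algebra such that
\begin{itemize}
\item $f\xi_M=0$ for every $j$-matching $M$ that has a monochromatic pair, and
\item $f\xi_M\ne0$ for some $j$-matching $M$.
\end{itemize}
Then $f\cdot e_j(\xi)\ne0$.
\end{lemma}
\begin{proof}
Let there be $\alpha$ red and $\beta$ blue elements, and let $\mathcal M$ be the set of $j$-matchings in which every pair has the form (red, blue). Reversing a pair only changes a sign, so $f\xi_{M_0}\ne0$ for some $M_0\in\mathcal M$. In particular $\alpha,\beta\ge j$. As $\alpha+\beta=c+j$, we get $\alpha,\beta\le c$. Hence $|\mathcal M|=\binom\alpha j\binom\beta j j!$ is not divisible by $p$.

Any two matchings in $\mathcal M$ are linked by moves of two kinds: replacing a matched element by an unmatched one of the same color, and exchanging the partners in two pairs. We have
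\begin{align*}
(\xi_a-\xi_b)-(\xi_{a'}-\xi_b)&=\xi_a-\xi_{a'},\\
(\xi_a-\xi_b)(\xi_{a'}-\xi_{b'})-(\xi_a-\xi_{b'})(\xi_{a'}-\xi_b)&=(\xi_a-\xi_{a'})(\xi_b-\xi_{b'}).
\end{align*}
So a move changes $\xi_M$ by $\pm\xi_{M'}$, where $M'$ is a $j$-matching with a monochromatic pair. Therefore $f\xi_M$ is the same for all $M\in\mathcal M$, and
\begin{equation}\label{eq:sum}
f\sum_{M\in\mathcal M}\xi_M=|\mathcal M|\cdot f\xi_{M_0}\ne0.
\end{equation}

Now expand the sum, treating the $\xi_s$ as indeterminates. Write $a^{\underline i}=a(a-1)\cdots(a-i+1)$. A squarefree monomial with $i$ red and $j-i$ blue variables occurs in $\xi_M$ exactly if each pair of $M$ contains one of its variables and not two. Its coefficient in the sum is thus
\[(-1)^{j-i}\,(\beta-j+i)^{\underline i}\,(\alpha-i)^{\underline{j-i}}.\]
Since $\beta-j+1=p-\alpha$, we have $(\beta-j+i)^{\underline i}\equiv(-1)^i\alpha^{\underline i}\pmod p$. So the coefficient is $(-1)^j\alpha^{\underline j}$, whatever $i$ is. This gives $\sum_{M\in\mathcal M}\xi_M=(-1)^j\alpha^{\underline j}\,e_j(\xi)$, and the lemma follows from~\eqref{eq:sum}.
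\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

Let $E$ be a disjoint union of $K$ spanning trees on $V$, and put $q=K-c$, so that $q\ge c$. We use induction on $|V|$. If $|V|=1$, the empty set is a frame. Otherwise $|E|=K(|V|-1)$, so some vertex $y$ has degree $d<2K$. Let $V'=V\setminus\{y\}$. We call the edges at $y$ \emph{spokes}, and for a spoke $s=yv$ we put $\xi_s=x_v$.

\subparagraph*{Removing $y$.}
This step is the usual splitting-off argument for tree packings, as in~\cite{FS,Hasanvand}. We first arrange that $y$ has degree at most $2$ in each of the $K$ trees.

Suppose that $y$ has degree at least $3$ in a tree $F$. As $d<2K$, another tree $F'$ has a single spoke $ya$. Take a component $C$ of $F-y$ that does not contain $a$, and let $yb$ be the spoke of $F$ with $b\in C$. The $ba$-path in $F'$ avoids $y$ and has an edge $e$ that leaves $C$. Then $F-yb+e$ and $F'-e+yb$ are spanning trees, and $y$ is a leaf in neither. This exchange lowers the number of trees in which $y$ is a leaf, so it can be repeated only finitely often.

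Now delete $y$. In each tree that had two spokes $ya$ and $yb$, add a new edge $ab$. Let $J$ be the set of new edges. Then $|J|=d-K$, the edges of $J$ come from disjoint pairs of spokes, and we have obtained a union of $K$ spanning trees on $V'$.

By induction, this union can be partitioned into a frame $A'$ and spanning trees $F_1',\dots,F_q'$ on $V'$. Choose the partition so that $j_0=|A'\cap J|$ is as small as possible.

\begin{claim}\label{cl:meet}
If $j_0>0$, then every $F_i'$ contains an edge of $J$.
\end{claim}
\begin{proof}
Suppose that $F_i'\cap J=\emptyset$, and let $g\in A'\cap J$. Apply~\eqref{eq:path} to $f=P_{A'-g}$ and the path in $F_i'$ between the ends of $g$. We get an edge $e$ of this path such that $A'-g+e$ is a frame. Since $F_i'-e+g$ is a spanning tree, this contradicts the choice of $j_0$.
\end{proof}

\subparagraph*{Restoring $y$.}
A \emph{state of order $j\ge0$} is a partition $E=B\sqcup S\sqcup F_1\sqcup\dots\sqcup F_q$ such that
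\begin{itemize}
\item each $F_i$ is a spanning tree on $V$,
\item $S$ consists of $c+j$ spokes and $B$ contains no spoke, and
\item $P_B\,\xi_M\ne0$ in $R_{V'}$ for some $j$-matching $M$ in $S$.
\end{itemize}

\begin{claim}\label{cl:state}
There is a state of order $j_0$.
\end{claim}
\begin{proof}
Let $B=A'\setminus J$. Suppose that $F_i'$ contains $t\ge1$ edges of $J$. The forest $F_i'\setminus J$ has $t+1$ components on $V'$, and each contains an end of one of these $t$ edges. So $t+1$ of the corresponding $2t$ spokes extend it to a spanning tree $F_i$ on $V$.

If $q_1$ trees are treated in this way, the number of spokes not yet used is
\[d-(|J|-j_0)-q_1=c+j_0+(q-q_1).\]
Add one of these spokes to each of the other $q-q_1$ trees, and let $S$ consist of the remaining $c+j_0$ spokes. If $j_0>0$, then $q_1=q$ by Claim~\ref{cl:meet}. So in every case $S$ contains both spokes of each edge of $A'\cap J$. These pairs form a $j_0$-matching $M$ with $P_B\,\xi_M=\pm P_{A'}\ne0$.
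\end{proof}

\subparagraph*{Completing the Frame.}
Fix a state whose order $j$ is as small as possible.

\begin{claim}\label{cl:ej}
$P_B\cdot e_j\big((\xi_s)_{s\in S}\big)\ne0$ in $R_{V'}$.
\end{claim}
\begin{proof}
For $j=0$ this is part of the definition, so let $j\ge1$. The $q$ trees together contain $d-c-j<2q+c\le3q$ spokes. Hence some tree $F_i$ has at most two spokes, and $F_i-y$ has at most two components. Color each spoke of $S$ by the component that contains its other end. By Lemma~\ref{lem:two}, it suffices to show that $P_B\,\xi_M=0$ for every $j$-matching $M$ in $S$ with a monochromatic pair.

Suppose that $P_B\,\xi_M\ne0$, where $M$ contains the monochromatic pair $(ya,yb)$. Let $M^-$ consist of the other $j-1$ pairs. The vertices $a$ and $b$ are joined by a path in $F_i-y$. By~\eqref{eq:path}, this path has an edge $e$ with $P_{B+e}\,\xi_{M^-}\ne0$. The two components of $F_i-e$ separate $a$ from $b$, so one spoke $s$ of the pair $(ya,yb)$ joins them. Replace $B$, $S$ and $F_i$ by $B+e$, $S-s$ and $F_i-e+s$. The matching $M^-$ shows that the result is a state of order $j-1$, a contradiction.
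\end{proof}

The set $A=B\cup S$ has $|E|-q(|V|-1)=c(|V|-1)$ edges. In $R_V=R_{V'}[x_y]/(x_y^p)$ we have $P_A=\pm P_B\prod_{s\in S}(x_y-\xi_s)$. As $|S|=c+j$, the coefficient of $x_y^c$ is $\pm P_B\,e_j(\xi)$, which is nonzero by Claim~\ref{cl:ej}. So $A$ is a frame, and $E=A\sqcup F_1\sqcup\dots\sqcup F_q$ is the required partition.\qed

\section{Cut \& Count Modulo a Prime}\label{sec:cert}

In this section we construct a certificate for rooted $k$-connectivity that is multilinear and has small dimension on every arc. We fix an integer $k$ with $1\le k<p$.

\subsection{Preliminaries}

\paragraph*{Networks.}
A \emph{network} is a digraph $D$ with capacities $\capa(e)\in\{1,\dots,k\}$, a set $T$ of terminals, and a root $r\in T$. We write $\delta^+(S)$ and $\delta^-(S)$ for the arcs that leave and enter a vertex set $S$. The network is \emph{feasible} if $\capa(\delta^+(S))\ge k$ for every $S$ that meets $T$ and avoids $r$. It is \emph{Eulerian} if at every vertex the entering and leaving capacities are equal. We use two classical results.

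\begin{lemma}[Edmonds~\cite{Edmonds}]\label{lem:edmonds}
If at least $k$ arcs leave every nonempty vertex set that avoids $r$, then the digraph has $k$ arc-disjoint spanning in-branchings rooted at $r$.
\end{lemma}

\begin{lemma}[Frank~\cite{Frank}, Jackson~\cite{Jackson}]\label{lem:splitoff}
Let $sv$ be an arc of a digraph in which every vertex has equal in-degree and out-degree. Then there is an arc $us$ such that replacing $us$ and $sv$ by $uv$ (or deleting both, if $u=v$) preserves the maximum number of arc-disjoint $ab$-paths for all distinct $a,b\ne s$.
\end{lemma}

\paragraph*{Modules.}
To accommodate directions and Steiner vertices, we replace the shift of Section~\ref{sec:intro} by a derivative. A \emph{module} is a finite-dimensional $\mathbb Z$-graded vector space over $\F$ with commuting linear maps $\partial_1,\dots,\partial_L$, such that $\partial_s$ lowers degrees by $\omega_s$ and $\partial_s^p=0$. The positive integers $L$ and $\omega_s$ are fixed in Lemma~\ref{lem:ladder} below. For $L=1$ these objects are known as $p$-complexes; see~\cite{Khovanov}. A \emph{morphism} is a degree-preserving linear map that commutes with all $\partial_s$.

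On a tensor product, degrees add and $\partial_s(a\otimes b)=\partial_sa\otimes b+a\otimes\partial_sb$. This is a module because $\F$ has characteristic $p$. On the dual $M^*$, degrees are negated and $(\partial_s\varphi)(a)=-\varphi(\partial_sa)$. The \emph{contraction} $M\otimes M^*\to\F$, $a\otimes\varphi\mapsto\varphi(a)$, is a morphism, where $\F$ has degree $0$ and all its $\partial_s$ are zero.

For $a\ge0$ and $d_1,\dots,d_L\in\{0,\dots,c\}$, the \emph{box} with these parameters is the following module. It has a basis vector of degree $a+\sum_s\omega_si_s$ for each tuple $(i_1,\dots,i_L)$ with $0\le i_s\le d_s$. The map $\partial_s$ decreases $i_s$ by one, and gives zero if $i_s=0$.

\subsection{Certificates}

We first iterate Theorem~\ref{thm:split}. Let $\ell=\lceil\log_2(2c)\rceil$ and $W=2^\ell$.

\begin{lemma}\label{lem:ladder}
There are positive integers $L\le2\ell$, $\omega_1,\dots,\omega_L$ and $\rho$, computable from $k$ and $p$, such that
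\[\Delta:=c\,(\omega_1+\dots+\omega_L)=Wk-\rho>W(k-1)\]
and the following holds. In any disjoint union of $k$ spanning trees, each edge can be replaced by parallel \emph{strands} whose weights sum to $W$, so that the strands can be partitioned into
\begin{itemize}
\item frames $A_1,\dots,A_L$, where all strands of $A_s$ have weight $\omega_s$, and
\item $\rho$ spanning trees whose strands have weight $1$.
\end{itemize}
\end{lemma}
\begin{proof}
Start with the $k$ trees and give every edge weight $W$. We perform $\ell$ rounds, each of which begins with fewer than $2c$ trees. In a round, replace each tree by two copies of half the weight. Then, as long as there are at least $2c$ trees, use Theorem~\ref{thm:split} to set aside a frame, which lowers the number of trees by $c$. This happens at most twice per round.

At the end there are $\rho<2c\le W$ trees of weight $1$. All the numbers in this process depend only on $k$ and $p$. If a frame is counted as $c$ trees, the total weight of the trees never changes. Hence $Wk=\Delta+\rho$.
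\end{proof}

For $j\in\{1,\dots,k\}$, let $M_j$ be the direct sum of all boxes whose degrees lie in $[0,jW]$. There are at most $(kW+1)p^L$ such boxes, each of dimension at most $p^L$. So
\begin{equation}\label{eq:dim}
\dim M_j\le\mu:=(kW+1)\,p^{2L}=2^{O(\log^2p)}.
\end{equation}
Let $\nabla=\partial_1^c\cdots\partial_L^c$. This operator lowers degrees by $\Delta$, and $\partial_s\nabla=0$ for all $s$.

\begin{definition}\label{def:cert}
For a vertex $v$ of a network let
\[
M(v)=\bigotimes_{e\in\delta^+(v)}M_{\capa(e)}\ \otimes\bigotimes_{e\in\delta^-(v)}M_{\capa(e)}^*.
\]
A tensor $\tau_v\in M(v)$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item $v=r$;
\item $v\in T\setminus\{r\}$ and $\tau_v=\nabla\eta$ for some $\eta\in M(v)$ of degree $\Delta$;
\item $v\notin T$, the tensor $\tau_v$ has degree $0$, and $\partial_s\tau_v=0$ for all $s$.
\end{itemize}
The \emph{value} of a family $(\tau_v)_v$ is the element of $\F$ obtained from $\bigotimes_v\tau_v$ by contracting the two factors of every arc. A \emph{certificate} is a family of admissible tensors with nonzero value.
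\end{definition}

The admissible tensors at a vertex form a linear space, and the value is linear in each $\tau_v$.

\paragraph*{The Cut Part.}
A single deficient cut forces the value to be zero.

\begin{lemma}\label{lem:sound}
A network that has a certificate is feasible.
\end{lemma}
\begin{proof}
Suppose that $S$ avoids $r$, contains a terminal $t$, and has $\capa(\delta^+(S))\le k-1$. Let $(\tau_v)_v$ be admissible, with $\tau_t=\nabla\eta$. Every $\tau_v$ with $v\in S$ has degree $0$ and is killed by all $\partial_s$. Hence
\[\bigotimes_{v\in S}\tau_v=\nabla\Big(\eta\otimes\bigotimes_{v\in S\setminus\{t\}}\tau_v\Big).\]
Contract all arcs with both ends in $S$. Since contraction is a morphism, the result is $\nabla\eta'$, where $\eta'$ has degree $\Delta$ in
\[\bigotimes_{e\in\delta^+(S)}M_{\capa(e)}\ \otimes\bigotimes_{e\in\delta^-(S)}M^*_{\capa(e)}.\]
The dual factors have no positive degrees, so all degrees in this module are at most $W(k-1)<\Delta$. Thus $\eta'=0$, and the value is zero.
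\end{proof}

\paragraph*{The Count Part.}
The converse holds in the two cases that we need.

\begin{lemma}\label{lem:complete}
A feasible network has a certificate if it is Eulerian or if all its vertices are terminals.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:complete}}

We first build admissible tensors over larger modules, and then shrink the modules.

\paragraph*{Strands.}
Regard each arc $e$ as $\capa(e)$ parallel arcs. If there are non-terminals, the network is Eulerian, and we apply Lemma~\ref{lem:splitoff} until they are all isolated. By Menger's theorem, the resulting digraph on $T$ satisfies the hypothesis of Lemma~\ref{lem:edmonds}. Let $F$ be a union of $k$ disjoint in-branchings in it. Every vertex of $T\setminus\{r\}$ has out-degree $k$ in $F$. Each arc of $F$ corresponds to a directed path in $D$ whose inner vertices are non-terminals, and each arc $e$ of $D$ lies on at most $\capa(e)$ of these paths.

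Apply Lemma~\ref{lem:ladder} to the underlying graph of $F$. Each strand inherits a tail, a head and a path from its arc. We call the strands of the $\rho$ trees \emph{spare}. In each of these trees, let every $v\ne r$ \emph{own} the first strand on its path to $r$. So every $v\in T\setminus\{r\}$ owns exactly $\rho$ spare strands. We give every strand a module.
\begin{itemize}
\item A strand of $A_s$ gets a basis $b_0,b_1$ of degrees $0$ and $\omega_s$, with $\partial_sb_1=b_0$ and $\partial_sb_0=0$. The other maps $\partial_{s'}$ are zero. In the dual basis, $\partial_sb_0^*=-b_1^*$ and $\partial_sb_1^*=0$.
\item A spare strand gets a one-dimensional module with a fixed basis vector. Its degree is $0$ if the tail owns the strand, and $1$ if the head does.
\end{itemize}
For an arc $e$ of $D$, let $N_e$ be the tensor product of the modules of all strands whose paths use $e$. These strands have total weight at most $W\capa(e)$, so the degrees of $N_e$ lie in $[0,W\capa(e)]$. For the moment we use $N_e$ in place of $M_{\capa(e)}$ in Definition~\ref{def:cert}.

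\paragraph*{Vertex Tensors.}
At a non-terminal, every strand that enters also leaves. For each such strand take the identity tensor of its module, which is $b_0\otimes b_0^*+b_1\otimes b_1^*$ for a strand of a frame. Identity tensors have degree $0$ and are killed by all $\partial_s$. So their product $\tau_v$ is admissible.

At a terminal $v$, let $\eta_v$ be the product of $b_1$ for each leaving frame strand, $b_0^*$ for each entering frame strand, and the basis vector or its dual for each spare strand. Let $\tau_r=\eta_r$, and let $\tau_v=\nabla\eta_v$ for $v\ne r$.

We compute the degree of $\eta_v$ for $v\ne r$. A leaving strand contributes its weight, unless it is spare and owned by $v$, in which case it contributes one less. An entering strand contributes $0$, unless it is spare and owned by $v$, in which case it contributes $-1$. The degree is therefore $Wk-\rho=\Delta$, and $\tau_v$ is admissible.

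\paragraph*{The Value.}
Contracting the identity tensors joins the tail of each strand directly to its head. Each spare strand contributes a factor $1$. Since $\partial_s$ acts only on the strands of $A_s$, the value is a product with one factor for each $s$.

On a single strand $\partial_s^2=0$. So at a terminal $v\ne r$, the operator $\partial_s^c$ equals $c!$ times the sum, over all ways to \emph{select} $c$ strands of $A_s$ at $v$, of the operator that applies $\partial_s$ once to each selected strand. The root selects nothing. A strand of $A_s$ then contributes
\[
\begin{array}{ll}
b_0^*(b_1)=0 & \text{if neither end selects it,}\\
b_0^*(b_0)=1 & \text{if only its tail selects it,}\\
-b_1^*(b_1)=-1 & \text{if only its head selects it,}\\
-b_1^*(b_0)=0 & \text{if both ends select it.}
\end{array}
\]
Hence the factor for $s$ is $(c!)^{|T|-1}$ times the coefficient of $\prod_{v\in T\setminus\{r\}}x_v^c$ in $\prod_{(u,v)\in A_s}(x_u-x_v)$. It is nonzero by Lemma~\ref{lem:coef}. So the value is nonzero.

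\paragraph*{Shrinking the Modules.}
Fix an arc $e$, and consider the product of the factors of $N_e$ that come from $A_s$. On it, $\partial_s$ is a homogeneous map with $\partial_s^p=0$. So it has a homogeneous Jordan basis whose chains have length at most $p$. Taking products of chains over all $s$, and including the spare factors, we see that $N_e$ is a direct sum of boxes. Their degrees lie in $[0,W\capa(e)]$, so each is also a direct summand of $M_{\capa(e)}$. Thus the identity of $N_e$ is a sum of maps $\psi\circ\phi$ with morphisms $\phi\colon N_e\to M_{\capa(e)}$ and $\psi\colon M_{\capa(e)}\to N_e$.

Insert this sum on every arc and expand the value. Some term is nonzero, and it chooses one pair $(\phi_e,\psi_e)$ for each arc $e$. Apply $\phi_e$ to the tensor at the tail of $e$, and the transpose of $\psi_e$ to the tensor at its head. Morphisms preserve admissibility, and the value of the new family is the chosen term. So the new family is a certificate.\qed

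\section{Parameterization by Treewidth}\label{sec:tw}

In this section we search for a cheapest solution that has a certificate. We fix a prime $p$ with $k<p\le2k$, so that $\mu=2^{O(\log^2k)}$ by~\eqref{eq:dim}.

\subsection{Preliminaries}

\paragraph*{Tree Decompositions.}
A \emph{tree decomposition} of $G$ is a tree $\TT$ with a bag $\beta(t)\subseteq V$ at each node $t$. The nodes whose bags contain a given vertex form a nonempty subtree, and both ends of each edge lie in a common bag. The width is the largest bag size minus one.

Korhonen's algorithm~\cite{Korhonen} finds a decomposition of width at most $2\tw+1$ in $2^{O(\tw)}n$ time. By duplicating bags, we may assume that $\TT$ is rooted, has $2^{O(\tw)}(n+m)$ nodes with at most two children each, and \emph{introduces} each edge at exactly one node whose bag contains its ends. We may also assume that no node introduces two edges.

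\paragraph*{Cheapest Bases.}
The next lemma is the rank-based approach of~\cite{BCKN} in abstract form.

\begin{lemma}\label{lem:dp}
Let $\TT$ be a rooted tree in which every node has at most two children. Suppose that each node $t$ has a vector space $Y_t$ over $\F$ of dimension at most $N$, with $Y_t=\F$ at the root, and a list of at most $N$ \emph{options}. An option consists of a cost and a multilinear map from the spaces of the children of $t$ to $Y_t$; at a leaf this map is a vector. Choosing one option per node determines, from the leaves upward, a value at the root.

With $N^{O(1)}|\TT|$ operations, we can find a cheapest choice whose value is nonzero, or report that none exists.
\end{lemma}
\begin{proof}
For each $t$ we store at most $N$ choices for the subtree of $t$, with their costs and their vectors in $Y_t$. We maintain the following invariant: the vector of any choice of cost $\gamma$ for this subtree lies in the span of the stored vectors of cost at most $\gamma$.

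At $t$, combine every option with every tuple of choices stored at the children. This gives at most $N^3$ candidates, and they satisfy the invariant by multilinearity. Scan them in order of cost, and keep those whose vectors are not in the span of the vectors kept before. The invariant is preserved. At the root it says that the stored choice, if there is one, is optimal. Choices are stored through pointers to the children.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:sndp}}

We begin with Steiner $k$-ECS. We may assume that $T\ne\emptyset$, and we fix $r\in T$. By Menger's theorem, $X$ is a solution exactly if at least $k$ of its edges leave every set $S\subseteq V\setminus\{r\}$ that meets $T$.

\subparagraph*{The Network of a Solution.}
For $X\subseteq E$ define a network $D_X$ as follows. It has a vertex $v^t$, called a \emph{copy} of $v$, for each node $t$ and each $v\in\beta(t)$.
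\begin{itemize}
\item If $t$ and $t'$ are adjacent and $v\in\beta(t)\cap\beta(t')$, then $v^t$ and $v^{t'}$ are joined by a \emph{link}, which is a pair of opposite arcs of capacity $k$.
\item If $uv\in X$ is introduced at $t$, then $u^t$ and $v^t$ are joined by two opposite arcs of capacity $1$.
\end{itemize}
The terminals are all copies of vertices of $T$, and the root is one fixed copy of $r$.

A set that contains some but not all copies of a vertex is left by an arc of capacity $k$. Every other set that avoids the root corresponds to a subset of $V\setminus\{r\}$, and its leaving capacity is the number of edges of $X$ that leave this subset. So $X$ is a solution exactly if $D_X$ is feasible. As $D_X$ is Eulerian, Lemmas~\ref{lem:sound} and~\ref{lem:complete} give
\begin{equation}\label{eq:equiv}
X\text{ is a solution}\iff D_X\text{ has a certificate}.
\end{equation}

\subparagraph*{Dynamic Programming.}
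For a node $t$ with parent $t'$ let $Y_t=\bigotimes_{v\in\beta(t)\cap\beta(t')}(M_k\otimes M_k^*)$, with one factor for each arc of a link between $t$ and $t'$. An option at $t$ makes two decisions.
\begin{enumerate}
\item If $t$ introduces an edge $e$, the option decides whether $e\in X$. Its cost is $w(e)$ if $e\in X$, and $0$ in all other cases. This determines all arcs of $D_X$ at the copies $v^t$.
\item For each $v\in\beta(t)$, it picks one tensor from a fixed basis of the admissible tensors at $v^t$.
\end{enumerate}
Take the product of the picked tensors, and contract the two arcs of $e$ if $e\in X$. The result lies in the tensor product of $Y_t$ and the duals of the spaces of the children. It is the multilinear map of the option. We apply Lemma~\ref{lem:dp} and output the set $X$ of the choice that it returns.

\subparagraph*{Correctness.}
A choice of options amounts to a set $X$ together with a family of admissible basis tensors for $D_X$. Its cost is $w(X)$, and its value at the root is the value of the family. By multilinearity, if $D_X$ has a certificate, then it has one that consists of basis tensors. By~\eqref{eq:equiv}, a cheapest choice with nonzero value is therefore a cheapest solution.

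\subparagraph*{Running Time.}
A copy is incident with at most three links and one edge, so with at most eight arcs. Hence $\dim M(v^t)\le\mu^8$, and Gaussian elimination finds a basis of the admissible tensors in $\mu^{O(1)}$ time. At each node, the number of options, the dimension of $Y_t$, and the time to compute all maps are $\mu^{O(\tw)}$. The total time is $2^{O(\tw\log^2k)}(n+m)$.

\subparagraph*{Several Certificates.}
Suppose that a solution must have certificates in $h$ networks of this form, all for the same prime $p$. Let $Y_t$ be the tensor product of the $h$ spaces. An option decides once whether $e\in X$, picks tensors in all $h$ networks, and takes the tensor product of the $h$ maps. The value at the root is then the product of the $h$ values, so it is nonzero exactly if all $h$ families are certificates. The exponent of the running time is multiplied by $h$.

For Corollary~\ref{cor:sndp}, use one network for each positive demand $k'$. It is built with $k'$ in place of $k$, which is allowed since $k'<p$. Its terminals are the copies of $r$ and of the vertices of demand $k'$.

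\subparagraph*{Directed Graphs.}
For $k$-SCSS, fix $r\in T$ and consider a subdigraph $(U,X)$ with $T\subseteq U$. Build its network from the copies of the vertices in $U$ only, and make all of them terminals. Links are as before, but an arc of $X$ now gives a single arc of capacity $1$. The argument above shows that $(U,X)$ is $k$-arc-strong exactly if this network and its reverse are both feasible. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, this holds exactly if both have certificates. We search for the two certificates together, as in the previous paragraph.

It remains to let the dynamic program choose $U$. Replace $Y_t$ by a direct sum with one summand for each set $Z\subseteq\beta(t)\cap\beta(t')$, namely the space for the links of the vertices in $Z$. An option at $t$ now also picks a set $U_t$ with $T\cap\beta(t)\subseteq U_t\subseteq\beta(t)$, and it may put the introduced arc into $X$ only if both ends lie in $U_t$. Toward each neighboring node $t''$, its tensor lies in the summand for $Z=U_t\cap\beta(t'')$. If two adjacent nodes disagree on a vertex, the value is zero. Otherwise the sets $U_t$ are the restrictions of a single set $U$, and the value is the product of the values in the two networks of $(U,X)$. The running time grows by a factor $2^{O(\tw)}$.\qed

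\subsection{Proof of Theorem~\ref{thm:matching}}

Replacing each edge by two opposite arcs turns $k$-edge-connected graphs, and no others, into $k$-arc-strong digraphs. So it suffices to prove the upper bound for digraphs and the lower bound for graphs.

For the upper bound, let $D_{ij}$ be the following network on two copies of the vertex set. It has $A_i$ on the first copy and $B_j$ on the second, with capacities $1$, and a link between the two copies of each vertex. All vertices are terminals, and the root is the same for all $i,j$. Then $D_{ij}$ and its reverse are both feasible exactly if $i=j$.

By Lemma~\ref{lem:complete}, $D_{ii}$ and its reverse have certificates. Take the product of their tensors on the first copy and contract the arcs of $A_i$. This gives a vector $a_i$ in a fixed space of dimension at most $\mu^{4n}$. The second copy gives a vector $b_i$ in the dual space. Now $b_j(a_i)$ is the product of the values of two admissible families, one for $D_{ij}$ and one for its reverse. It is nonzero for $i=j$, and zero for $i\ne j$ by Lemma~\ref{lem:sound}. So the $a_i$ are linearly independent, and there are at most $\mu^{4n}=2^{O(n\log^2k)}$ of them.

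For the lower bound, fix a vertex $r$. For $a\in\{0,\dots,k\}^{V\setminus\{r\}}$, let $A_a$ have $a_v$ edges between each $v$ and $r$, and let $B_a$ have $k-a_v$ such edges. The union of $A_a$ and $B_b$ is $k$-edge-connected exactly if $a\ge b$ in every coordinate. For vectors with the same sum, this means $a=b$. There are at most $kn$ possible sums, and we take the most frequent one.\qed

\section{A Lower Bound for Pathwidth}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower} by a reduction from graph coloring. The use of a free tree to impose constraints on a matching goes back to Frederickson and J\'aJ\'a~\cite{FJ}.

\begin{lemma}[Lampis~\cite{Lampis}]\label{lem:coloring}
Assume the Primal Pathwidth SETH. For no $q\ge3$ and $\eps>0$ can $q$-\textsc{Coloring} be solved in $O^*((q-\eps)^{\pw})$ time, given a path decomposition of width $\pw$.
\end{lemma}

Let $d=\lfloor k/2\rfloor\ge2$. Let $H$ be an instance of $(d+1)$-\textsc{Coloring} with no isolated vertices, given with a path decomposition of width $\pw$. Assign each edge of $H$ to a bag that contains its ends, and order the edges according to their bags.

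\subparagraph*{Wires.}
A \emph{wire} is a path with $4^{d+1}$ edges, numbered from $1$, whose inner vertices are new; its two ends may coincide. If a set of its edges covers each inner vertex exactly once, then it consists of all odd edges or of all even edges. We call the wire \emph{odd} or \emph{even} accordingly.

Create a vertex $r$. For each vertex $v$ of $H$, with incident edges $e_1,\dots,e_g$ in order, create \emph{counters} $v_1,\dots,v_{g-1}$, and put $v_0=v_g=r$. For $i=1,\dots,g$, add $d$ wires from $v_{i-1}$ to $v_i$. They form the \emph{bundle} of $(v,e_i)$. The cost of a wire edge is the number of its ends other than $r$.

Let $e=uv$ be an edge of $H$. A \emph{bad pattern} for $e$ declares each of the $2d$ wires in the bundles of $(u,e)$ and $(v,e)$ to be odd or even, with equally many odd wires in the two bundles. There are at most $4^d$ bad patterns. For the $i$-th one, $\pi$, mark edge $4i-1$ on each wire that it declares odd, and edge $4i-2$ on each wire that it declares even. Let $Z_\pi$ be the set of ends of the marked edges. The sets $Z_\pi$ are pairwise disjoint and consist of inner vertices.

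\subparagraph*{The Free Tree.}
Add the following edges of cost $0$.
\begin{itemize}
\item For each bad pattern $\pi$, join a new vertex $z_\pi$ to $r$ and to each vertex of $Z_\pi$ by $k-1$ edges.
\item Join every other inner vertex to $r$ by $k-1$ edges.
\item Join every counter to $r$ by $k-d$ edges.
\end{itemize}
These form a spanning tree in which every edge has multiplicity at least $k/2$. The budget is the number of inner vertices plus $d$ times the number of counters.

\subparagraph*{Correctness.}
We may assume that a solution contains all free edges. Then only the cuts that cross a single edge of the tree need checking. So a set of wire edges completes a solution exactly if it covers each inner vertex at least once, covers each counter at least $d$ times, and has an edge leaving each $Z_\pi$. It is within the budget exactly if all the covering conditions hold with equality.

Equality at the inner vertices says that each wire is odd or even. An odd wire covers only its first end, and an even wire only its last. So equality at $v_i$ says that the bundles of $(v,e_i)$ and $(v,e_{i+1})$ have equally many odd wires. This common number lies in $\{0,\dots,d\}$, and we take it as the color of $v$. Finally, a chosen edge leaves $Z_\pi$ exactly if the wires do not follow the pattern $\pi$. Hence there is a solution within the budget if and only if $H$ is $(d+1)$-colorable.

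\subparagraph*{Pathwidth.}
Make one bag for each edge $e$ of $H$, in order. It contains $r$, the two bundles of $e$ with their ends, and the vertices $z_\pi$ of $e$. It also contains the counter $v_i$ whenever $e$ lies strictly between the $i$-th and the $(i+1)$-st edge at $v$. Every such $v$ belongs to the bag of $H$ to which $e$ was assigned. So we obtain a path decomposition of width $\pw+2^{O(k)}$. For fixed $k$ the construction takes polynomial time, and Theorem~\ref{thm:lower} follows from Lemma~\ref{lem:coloring}.\qed

\section{Future Research Directions}\label{sec:future}

Under the Primal Pathwidth SETH, the best base for $k$-edge-connectivity lies between $k/2$ and $k^{O(\log k)}$. The main remaining question is where.

\begin{question}
Can $k$-ECSS be solved in $O^*(k^{O(\tw)})$ time?
\end{question}

The extra logarithm comes from the rounds in Lemma~\ref{lem:ladder}. It would disappear if the following strengthening of the graphic case of the conjecture in~\cite{ALM} were true.

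\begin{question}
Can every disjoint union of $p$ spanning trees be partitioned into a frame and a spanning tree?
\end{question}

Indeed, take a prime $k^2<p\le2k^2$ and replace each edge by $W=\lceil p/k\rceil$ strands of weight $1$. Then $Wk\ge p$ and $p-1>W(k-1)$, so a single frame would give Lemma~\ref{lem:ladder} with $L=1$.

Two natural variants are not fully covered by our method. Corollary~\ref{cor:sndp} pays for each demand value separately. In digraphs we require the whole solution to be $k$-arc-strong, because Lemma~\ref{lem:splitoff} is not available for general digraphs.

\begin{question}
Can the factor $h$ be removed from Corollary~\ref{cor:sndp}? For fixed $k\ge2$, can a cheapest subdigraph with $k$ arc-disjoint paths between all ordered pairs of terminals be found in $O^*(2^{O(\tw)})$ time?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{AMPS} A.~Agrawal, P.~Misra, F.~Panolan, and S.~Saurabh. Fast exact algorithms for survivable network design with uniform requirements. \emph{Algorithmica}, 84, 2022.

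\bibitem{ALM} N.~Alon, N.~Linial, and R.~Meshulam. Additive bases of vector spaces over prime fields. \emph{J. Combin. Theory Ser. A}, 57, 1991.

\bibitem{AT} N.~Alon and M.~Tarsi. Colorings and orientations of graphs. \emph{Combinatorica}, 12, 1992.

\bibitem{BCKN} H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inf. Comput.}, 243, 2015.

\bibitem{Mimic} P.~Chalermsook, S.~Das, Y.~Kook, B.~Laekhanukit, Y.~P. Liu, R.~Peng, M.~Sellke, and D.~Vaz. Vertex sparsification for edge connectivity. In \emph{SODA}, 2021. arXiv:2007.07862.

\bibitem{CDY} I.~Crump, M.~DeVos, and K.~Yeats. Period preserving properties of an invariant from the permanent of signed incidence matrices. arXiv:1505.06987, 2015.

\bibitem{CutCount} M.~Cygan, J.~Nederlof, M.~Pilipczuk, M.~Pilipczuk, J.~M.~M. van Rooij, and J.~O. Wojtaszczyk. Solving connectivity problems parameterized by treewidth in single exponential time. \emph{ACM Trans. Algorithms}, 18(2), 2022.

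\bibitem{Edmonds} J.~Edmonds. Edge-disjoint branchings. In \emph{Combinatorial Algorithms}. Algorithmics Press, 1973.

\bibitem{Frank} A.~Frank. On connectivity properties of Eulerian digraphs. \emph{Ann. Discrete Math.}, 41, 1989.

\bibitem{FS} A.~Frank and L.~Szeg\H{o}. Constructive characterizations for packing and covering with trees. \emph{Discrete Appl. Math.}, 131, 2003.

\bibitem{FJ} G.~N. Frederickson and J.~J\'aJ\'a. Approximation algorithms for several graph augmentation problems. \emph{SIAM J. Comput.}, 10, 1981.

\bibitem{Hasanvand} M.~Hasanvand. Modulo orientations with bounded out-degrees. arXiv:1702.07039, 2017.

\bibitem{JKNW} A.~Jabal Ameli, T.~Koana, J.~Nederlof, and S.~Wang. New parameterized and exact exponential time algorithms for strongly connected Steiner subgraph. arXiv:2604.25585, 2026.

\bibitem{Jackson} B.~Jackson. Some remarks on arc-connectivity, vertex splitting, and orientation in graphs and digraphs. \emph{J. Graph Theory}, 12, 1988.

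\bibitem{Khovanov} M.~Khovanov. Hopfological algebra and categorification at a root of unity: the first steps. \emph{J. Knot Theory Ramifications}, 25, 2016.

\bibitem{Korhonen} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. In \emph{FOCS}, 2021.

\bibitem{Lampis} M.~Lampis. The primal pathwidth SETH. In \emph{SODA}, 2025. arXiv:2403.07239.

\bibitem{Liu} Y.~P. Liu. Vertex sparsification for edge connectivity in polynomial time. arXiv:2011.15101, 2020.

\bibitem{PY} E.~Panzer and K.~Yeats. Feynman symmetries of the Martin and $c_2$ invariants of regular graphs. arXiv:2304.05299, 2023.

\bibitem{Yu} Y.~Yu. The permanent rank of a matrix (part three): Note on the additive basis conjecture. arXiv:2510.01300, 2025.

\bibitem{ABC} A proof of the Additive Basis Conjecture. Preprint, arXiv:2612.28575, 2026.

\bibitem{WPC} Proof of the Weighted Permanent Conjecture. Preprint, arXiv:2612.29378, 2026.

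\bibitem{pwETH} The Primal Pathwidth ETH. Preprint, arXiv:2612.30809, 2026.

\end{thebibliography}

\end{document}
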